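# Products and superposition operators in Kondratiev spaces: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when a product of $n$ Kondratiev spaces of integer order lies in another Kondratiev space and, on bounded domains, when the multiplication is compact. All weights and all integrability exponents in $[1,\infty]$ are allowed. We also characterize the functions $G$ for which $u\mapsto G(u)$ maps $\mathcal K^m_{a,p}$ into $\mathcal K^k_{b,q}$, for $k\ge2$ and $p\le q<\infty$. The results hold for every closed singular set in the boundary of a domain with the cone property, and for every open set when the singular set is the whole boundary.

## 1. Introduction and results

Let $d\ge2$, let $\Omega\subset\mathbb R^d$ be open, let $M\subset\partial\Omega$ be closed and nonempty, and put $\rho=\min(1,\operatorname{dist}(\cdot,M))$. For $m\in\mathbb N_0$, $a\in\mathbb R$ and $1\le p\le\infty$, the Kondratiev space $\mathcal K^m_{a,p}$ is the Banach space of real functions on $\Omega$ with $m$ weak derivatives and finite norm
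$$\sum_{|\gamma|\le m}\|\rho^{|\gamma|-a}\partial^\gamma u\|_{L_p(\Omega)}.$$

### Previous results

The most complete results on products that I know of are those of Dahlke, Hansen, Schneider and Sickel [DHSS]; see also the journal article [HS1]. On domains of generalized polyhedral type, [DHSS] proves the following.

1. $\mathcal K^m_{a,p}$, $p<\infty$, is an algebra if $a\ge d/p$ and either $m>d/p$ or $(m,p)=(d,1)$. The converse is proved for smooth cones and for $\mathbb R^d\setminus\{0\}$.
2. Several special products satisfy sufficient conditions. For example, if $1<p<\infty$, $1\le m<d/p$ and $d/q=2d/p-m<d$, then $\mathcal K^m_{a,p}\cdot\mathcal K^m_{a,p}\subset\mathcal K^m_{b,q}$ for $b<2a-m$.
3. Continuous embeddings $\mathcal K^m_{a,p}\subset\mathcal K^k_{b,q}$ are characterized for $p\le q$, as are compact ones on domains of polyhedral type. This extends results of Maz'ya and Rossmann [MR].

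Hansen and Schneider [HS2] extend the continuous embeddings to fractional order. Amann [Am] gives sufficient conditions for products on singular manifolds. For unweighted products see [RS, BH].

The functions acting on the unweighted space $W^m_p$ were determined by Marcus and Mizel [MM], Dahlberg [Da] and Bourdaud [Bo1]; see the survey [Bo2]. Drihem [Dr] treats a power weight that does not depend on the order of the derivative. I know of no such characterization for Kondratiev spaces.

### The geometric hypothesis

Write $\Gamma(\xi,\vartheta)=\{z\ne0:\angle(z,\xi)<\vartheta\}$. Throughout we assume a cone condition relative to $\rho$.

**(RC)** There are $\kappa\in(0,1]$ and $\vartheta\in(0,\pi/4)$ such that every $x\in\Omega$ admits a unit vector $\xi$ with
$$x+\big(\Gamma(\xi,2\vartheta)\cap B(0,\kappa\rho(x))\big)\subset\Omega .$$

This holds for every $M$ if $\Omega$ has the cone property, which includes all domains of generalized polyhedral type [DHSS, §2.2]. It holds for every $\Omega$ if $M=\partial\Omega$, which includes the model domains $\mathbb R^d\setminus\mathbb R^\ell$.

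For source spaces $\mathcal K^m_{a,p}$ and the target space $\mathcal K^k_{b,q}$ we write
$$\sigma=m-\frac dp,\qquad \alpha=a-\frac dp,\qquad \tau=k-\frac dq,\qquad \beta=b-\frac dq .$$
We add an index $i$ when there are several source spaces. As usual, $p'=p/(p-1)$.

### Products

**Theorem A.** Let $n\ge1$, $m_i,k\in\mathbb N_0$, $a_i,b\in\mathbb R$ and $1\le p_i,q\le\infty$. Put $1/t=(1/q-\sum_i1/p_i)_+$. Then
$$\mathcal K^{m_1}_{a_1,p_1}\cdots\mathcal K^{m_n}_{a_n,p_n}\subset\mathcal K^k_{b,q}$$
if and only if the following three conditions hold.

* **(A1)** $m_i\ge k$ for all $i$.
* **(A2)** $\sum_{i\in I}\sigma_i\ge\tau$ for every nonempty $I\subset\{1,\dots,n\}$. The inequality must be strict in each of these two cases:
  * (a) some $j\notin I$ has $\sigma_j=0$ and $1<p_j<\infty$;
  * (b) $q=\infty$, $I=\{i\}$ and $1<p_i<\infty$.
* **(A3)** If $t=\infty$, then $\sum_i\alpha_i\ge\beta$. If $t<\infty$, then $\rho^{\sum_i a_i-b}\in L_t(\Omega)$.

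The multiplication is then bounded.

Suppose in addition that $\Omega$ is bounded. The product of the unit balls is relatively compact in $\mathcal K^k_{b,q}$ if and only if (A1)–(A3) hold with every "$\ge$" replaced by "$>$".

Theorem A improves statements 1–3 as follows.

* For every pair $(\Omega,M)$ satisfying (RC), and for $p<\infty$, the conditions in statement 1 are necessary and sufficient for $\mathcal K^m_{a,p}$ to be an algebra.
* The inclusion in statement 2 holds if and only if $b\le 2a-m$. In particular, the missing endpoint is attained.
* The case $n=1$ also characterizes embeddings with $q<p$. Here the size of $M$ matters. For a polyhedron in $\mathbb R^3$ with $M$ the union of its edges, (A3) reads $a-b>-2/t$.
* By polarization, the theorem settles all mapping properties $u\mapsto u^n$ within the scale. For instance, if $m<d/p$, this map sends $\mathcal K^m_{a,p}$ into $\mathcal K^k_{b,p}$ exactly when $k\le nm-(n-1)d/p$ and $b\le na-(n-1)d/p$.

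Some geometric hypothesis is needed. On the cusp $\{0<x_1<1,\ |x'|<x_1^2\}$ with $M=\{0\}$, the function $x_1^{-s}$ belongs to $\mathcal K^m_{d/p,p}$ exactly when $sp<d-1$. So that space is not an algebra for any $m$ and any $p<\infty$.

### General nonlinearities

The algebra problem concerns the single function $G(s)=s^2$. The next theorem treats all functions. The normalization $G(0)=0$ loses nothing: otherwise the target must contain the constants, and we can subtract $G(0)$. Functions in $W^k_{q,\mathrm{loc}}(\mathbb R)$ are understood to be continuous. Put
$$N_H(\lambda)=\|H(\lambda\,\cdot)\|_{W^k_q(-1,1)},\qquad G_r(s)=r^{-\beta}G(r^\alpha s).$$

**Theorem B.** Let $m\in\mathbb N_0$, let $k\ge2$ be an integer, and let $a,b\in\mathbb R$ and $1\le p\le q<\infty$. Let $G:\mathbb R\to\mathbb R$ be a Borel function with $G(0)=0$ and $G\not\equiv0$.

Then $G(u)\in\mathcal K^k_{b,q}$ for all $u\in\mathcal K^m_{a,p}$ if and only if $\sigma\ge\tau$, $G\in W^k_{q,\mathrm{loc}}(\mathbb R)$, and all the functions $H=G_r$, $r\in\rho(\Omega)$, satisfy the applicable condition below with one constant $C$.

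* **(B1)** If $\sigma>0$, or $\sigma=0$ and $p=1$:
$$\|H'\|_{W^{k-1}_q(-1/C,\,1/C)}\le C.$$
* **(B2)** If $\sigma=0$ and $p>1$:
$$\|H'\|_{W^{k-1}_q(s-1,\,s+1)}\le C\exp\big(C|\tau|\,|s|^{p'}\big)\quad\text{for all }s\in\mathbb R.$$
* **(B3)** If $\sigma<0$:
$$N_H(\lambda)\le C\lambda^{\tau/\sigma}\quad\text{for all }\lambda\ge1.$$

**Corollary C.** Let $m\ge2$, $1\le p<\infty$, and let $G$ be Borel with $G(0)=0$. The map $u\mapsto G(u)$ sends $\mathcal K^m_{a,p}$ into itself if and only if $G\in W^m_{p,\mathrm{loc}}(\mathbb R)$ and the following condition holds.

| Parameters | Further condition on $G$ |
|---|---|
| $a\ge d/p$, and $m>d/p$ or $(m,p)=(d,1)$ | none |
| $a\ge d/p$, $m=d/p$, $p>1$ | $\sup_s\lVert G'\rVert_{W^{m-1}_p(s-1,s+1)}<\infty$ |
| $\min(a,m)<d/p$, $(m,p)=(2,1)$ | $G''\in L_1(\mathbb R)$ |
| $\min(a,m)<d/p$, $(m,p)\ne(2,1)$ | $G$ is linear |

Thus for $a<d/p$ and $(m,p)\neq(2,1)$, the failure of the algebra property extends to every nonlinear function, however large $m$ is.

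Theorem B also gives the exact loss of weight. Let $\Omega$ be connected, $m\ge2$ and $m>d/p>a$. Then $\rho(\Omega)$ contains an interval $(0,r_0)$. For the target $\mathcal K^m_{b,p}$, condition (B1) says that $N_G(\lambda)=O(\lambda^{\beta/\alpha})$ as $\lambda\to\infty$. This gives:

| $G(u)$ | Order of $N_G(\lambda)$ | Admissible weights |
|---|---|---|
| $u^n$ | $\lambda^n$ | $\beta\le n\alpha$ |
| $\sin u$ | $\lambda^m$ | $\beta\le m\alpha$ |
| $\tanh u$ | $\lambda^{m-1/p}$ | $\beta\le(m-1/p)\alpha$ |
| $e^u-1$ | exponential | none |

Fractional orders are not treated here. Neither are superposition operators with $k\le1$ or $q<p$, apart from integer powers.

## 2. Localization

Let $B$ be the open unit ball and let $\|\cdot\|_{m,p}$ be the norm of $W^m_p(\mathbb R^d)$. Let $X^m_p$ be the space of functions in $W^m_p(\mathbb R^d)$ with compact support in $B$. We use the following classical facts for $v\in X^m_p$; see [AF].

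* **Friedrichs.** $\|v\|_{m,p}\sim\|\nabla^mv\|_p$. Consequently
$$\|v(\cdot/\varepsilon)\|_{m,p}\sim\varepsilon^{-\sigma}\|v\|_{m,p},\qquad0<\varepsilon\le1.\tag{1}$$
* **Sobolev and Rellich.** Let $0\le j\le m$, $1\le s\le\infty$ and $d/s\ge j-\sigma$. Then $\|\nabla^jv\|_s\lesssim\|v\|_{m,p}$, unless $s=\infty$, $j=\sigma$ and $1<p<\infty$. The map $v\mapsto\nabla^jv\in L_s$ is compact if $j<m$ and $d/s>j-\sigma$.
* **Trudinger.** If $\sigma=0$ and $1<p<\infty$, there is $c>0$ such that $\int_B\exp(c|v|^{p'})\le1/c$ whenever $\|v\|_{m,p}\le1$.

We also use Stein's extension theorem [St, Ch. VI, §3]. If $D$ is a rotated epigraph of a Lipschitz function, there is a linear extension operator $W^m_p(D)\to W^m_p(\mathbb R^d)$ for all $m$ and $1\le p\le\infty$. Its norm is bounded in terms of $d$, $m$, $p$ and the Lipschitz constant.

### Test functions

Put $\eta=\kappa/8$. Since $\rho$ is 1-Lipschitz, it lies between $\rho(x)/2$ and $3\rho(x)/2$ on $B(x,\rho(x)/2)$. By (RC), there is $c_0>0$ such that each $x\in\Omega$ admits a ball
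$$B(z_x,c_0\rho(x))\subset\Omega\cap B(x,\eta\rho(x)/3).$$
For $v\in X^m_p$ put $S_xv=v\big((\cdot-z_x)/(c_0\rho(x))\big)$. A change of variables gives
$$\|S_xv\|_{\mathcal K^m_{a,p}}\sim\rho(x)^{-\alpha}\|v\|_{m,p}.\tag{2}$$
For a locally finite sum of such functions with disjoint supports, the norm is equivalent to the $\ell_p$-norm of the individual norms.

Fix $\phi\in C_c^\infty(B(0,1/2))$ with $\phi(y)=4d\,y_1$ on the cube $(-\frac1{4d},\frac1{4d})^d$. Fix $\psi\in C_c^\infty(B)$ with $\psi=1$ on $B(0,1/2)$.

We also need a logarithmic cutoff. Let $h$ be smooth, with $h=0$ on $(-\infty,1/2]$ and $h=1$ on $[1,\infty)$. For $L=\log(1/\varepsilon)\ge1$ put $\psi_\varepsilon(y)=h(\log|y|/\log\varepsilon)$. Then $\psi_\varepsilon\in C_c^\infty(B)$ and $\psi_\varepsilon=1$ on $B(0,\varepsilon)$.

Suppose that $1<p<\infty$ and $\sigma\in\mathbb N_0$. Since $m>\sigma$, the function $\nabla^m(y_1^\sigma\psi_\varepsilon)$ is supported in $\varepsilon\le|y|\le\sqrt\varepsilon$, where it is $O(L^{-1}|y|^{-d/p})$. Hence
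$$\|y_1^\sigma\psi_\varepsilon\|_{m,p}\lesssim L^{-1/p'}.\tag{3}$$

### Cells

Choose a maximal family of points $x_\nu\in\Omega$ such that the balls $B(x_\nu,\eta r_\nu/3)$ are disjoint, where $r_\nu=\rho(x_\nu)$.

Each $x\in\Omega$ satisfies $|x-x_\nu|<\eta(\rho(x)+r_\nu)/3$ for some $\nu$. This implies $\rho(x)\le2r_\nu$, so the balls $B(x_\nu,\eta r_\nu)$ cover $\Omega$. Comparing volumes shows that the balls $B(x_\nu,r_\nu/2)$ have bounded overlap and form a locally finite family in $\Omega$.

The covering and the disjoint interior balls $B(z_{x_\nu},c_0r_\nu)$ give
$$\sum_\nu r_\nu^s\sim\int_\Omega\rho^{s-d}\,dx\qquad(s\in\mathbb R).\tag{4}$$
Since $\emptyset\ne M\subset\partial\Omega$, we have $\inf r_\nu=0$. If $\Omega$ is bounded, then $r_\nu\to0$.

The next lemma applies, on each of these Whitney-type balls, Gagliardo's idea of splitting a domain with the cone property into Lipschitz pieces. It removes the need for a global extension operator.

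**Lemma 1.** There are open sets $U_{\nu l}\subset B$, with boundedly many indices $l$ for each $\nu$, and linear maps $E_{\nu l}:\mathcal K^m_{a,p}\to X^m_p$ with the following properties. The sets do not depend on $m,a,p$.

(i) $x_\nu+r_\nu U_{\nu l}\subset\Omega$, $E_{\nu l}u=u(x_\nu+r_\nu\,\cdot)$ on $U_{\nu l}$, and
$$\big\|\big(r_\nu^{-\alpha}\|E_{\nu l}u\|_{m,p}\big)\big\|_{\ell_p}\lesssim\|u\|_{\mathcal K^m_{a,p}}.$$

(ii) If $f\in W^k_{1,\mathrm{loc}}(\Omega)$ and $f_{\nu l}\in X^k_q$ satisfy $f_{\nu l}=f(x_\nu+r_\nu\,\cdot)$ on $U_{\nu l}$, then
$$\|f\|_{\mathcal K^k_{b,q}}\lesssim\big\|\big(r_\nu^{-\beta}\|f_{\nu l}\|_{k,q}\big)\big\|_{\ell_q}.$$

*Proof.* Choose finitely many unit vectors $\xi_l$ such that every unit vector makes an angle less than $\vartheta$ with one of them. Put $\Gamma_l=\Gamma(\xi_l,\vartheta)$ and
$$Z_{\nu l}=\{x\in\Omega\cap B(x_\nu,\eta r_\nu):\ x+(\Gamma_l\cap B(0,\kappa\rho(x)))\subset\Omega\}.$$
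By (RC), these sets cover $\Omega$. Discard the empty ones and put $D_{\nu l}=Z_{\nu l}+\Gamma_l$. In coordinates with last axis $\xi_l$,
$$D_{\nu l}=\Big\{y:\ y_d>\inf_{x\in Z_{\nu l}}\big(x_d+|y'-x'|\cot\vartheta\big)\Big\}.$$
This is a Lipschitz epigraph with constant $\cot\vartheta$.

We claim that $D_{\nu l}\cap B(x_\nu,3\eta r_\nu)\subset\Omega$. Write a point of this set as $x+z$ with $x\in Z_{\nu l}$ and $z\in\Gamma_l$. Then $|z|<4\eta r_\nu=\kappa r_\nu/2\le\kappa\rho(x)$, which proves the claim.

Let $\mathcal E$ be Stein's operator for $\widetilde D=(D_{\nu l}-x_\nu)/r_\nu$. Take $\chi\in C_c^\infty(B(0,2\eta))$ with $\chi=1$ on $B(0,\eta)$, and put
$$U_{\nu l}=\widetilde D\cap B(0,\eta),\qquad E_{\nu l}u=\chi\,\mathcal E\big(\chi\,u(x_\nu+r_\nu\,\cdot)\big).$$
After rescaling, $r_\nu^{-\alpha}\|E_{\nu l}u\|_{m,p}$ is at most a fixed constant times the Kondratiev norm of $u$ taken over $\Omega\cap B(x_\nu,r_\nu/2)$. Bounded overlap gives (i).

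Finally, $Z_{\nu l}\subset(x_\nu+r_\nu U_{\nu l})\cup\partial D_{\nu l}$, and $\partial D_{\nu l}$ is a null set. So the sets $x_\nu+r_\nu U_{\nu l}$ cover almost all of $\Omega$. Rescaling and summing gives (ii). ∎

## 3. Proof of Theorem A

Put $\delta=\sum_i\alpha_i-\beta$. If $t<\infty$, then $\delta t-d=(\sum a_i-b)t$. By (4) and $\inf r_\nu=0$, in both cases
$$\text{(A3)}\iff(r_\nu^\delta)_\nu\in\ell_t.\tag{5}$$

**Step 1: the local estimate.** We show that (A1) and (A2) imply
$$\|v_1\cdots v_n\|_{k,q}\lesssim\prod_i\|v_i\|_{m_i,p_i},\qquad v_i\in X^{m_i}_{p_i}.\tag{6}$$
This is the classical Leibniz–Hölder–Sobolev argument, with attention to the endpoints.

Consider a Leibniz term $\prod_i\partial^{\gamma_i}v_i$, where $k_i=|\gamma_i|$ and $\sum k_i\le k$. Call $i$ *borderline* if $k_i=\sigma_i$ and $1<p_i<\infty$. A borderline factor is controlled in $L_{q_i}$ for every finite $q_i$. Any other factor is controlled in $L_{q_i}$ with $d/q_i=(k_i-\sigma_i)_+$. By Hölder's inequality on $B$, it suffices to prove
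$$\sum_i(k_i-\sigma_i)_+\le d/q,\tag{7}$$
with strict inequality if a borderline index exists. Let $I=\{i:k_i>\sigma_i\}$.

Suppose $I\ne\emptyset$. By (A2), the left side of (7) is at most $k-\tau=d/q$. Equality forces $\sum_Ik_i=k$ and $\sum_I\sigma_i=\tau$. A borderline index $j$ would then satisfy $j\notin I$ and $\sigma_j=k_j=0$, contrary to (A2)(a).

Suppose $I=\emptyset$. Then (7) holds, with equality only if $q=\infty$. In that case a borderline index $j$ would satisfy $k\ge k_j=\sigma_j\ge\tau=k$, contrary to (A2)(b).

To justify the Leibniz formula, mollify the $v_i$. Each factor converges in $L_{q_i}$ if $q_i<\infty$, and boundedly almost everywhere if $q_i=\infty$. So every Leibniz term converges in $L_1$. This proves (6).

**Step 2: sufficiency.** Let $u_i\in\mathcal K^{m_i}_{a_i,p_i}$. Applying (6) to cutoffs of the $u_i$ shows that $\prod u_i\in W^k_{q,\mathrm{loc}}(\Omega)$. By Lemma 1, (6) and Hölder's inequality for sequences,
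$$\Big\|\prod_iu_i\Big\|_{\mathcal K^k_{b,q}}\lesssim\Big\|\Big(r_\nu^\delta\prod_ir_\nu^{-\alpha_i}\|E_{\nu l}u_i\|_{m_i,p_i}\Big)\Big\|_{\ell_q}\lesssim\|(r_\nu^\delta)\|_{\ell_t}\prod_i\|u_i\|_{\mathcal K^{m_i}_{a_i,p_i}}.\tag{8}$$
Here we used $1/t+\sum1/p_i\ge1/q$. The right side is finite by (5).

**Step 3: necessity.** Assume the inclusion. Norm convergence implies almost everywhere convergence of a subsequence, so the closed graph theorem makes multiplication separately continuous. By the uniform boundedness principle it is bounded. Using (2) at one point $x$, we obtain (6).

In the following tests, every factor not specified is $\psi$.

* Take $v_i=\phi\cos(Ny_1)$. Then $N^k\lesssim N^{m_i}$ as $N\to\infty$, which gives (A1).
* Take $v_i=\phi(\cdot/\varepsilon)$ for $i\in I$. By (1), $\varepsilon^{-\tau}\lesssim\varepsilon^{-\sum_I\sigma_i}$, so $\sum_I\sigma_i\ge\tau$.
* Suppose equality holds in case (a). In the previous test take also $v_j=\psi_\varepsilon$. The product is unchanged, so (3) gives $1\lesssim L^{-1/p_j'}$. This is false as $\varepsilon\to0$.
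* Suppose equality holds in case (b), so that $\sigma_i=k$. Take $v_i=y_1^k\psi_\varepsilon$. Its norm tends to zero by (3), whereas $\partial_1^k$ of the product equals $k!$ near the origin. This contradicts (6).

It remains to prove (A3). If $t=\infty$, take $u_i=r_\nu^{\alpha_i}S_{x_\nu}\phi$. Then (2) gives $r_\nu^\delta\lesssim1$. If $t<\infty$, take
$$u_i=\sum_{\nu\le N}r_\nu^{\alpha_i+\delta t/p_i}S_{x_\nu}\phi,\qquad\Sigma_N=\sum_{\nu\le N}r_\nu^{\delta t}.$$
The norm of $u_i$ is comparable to $\Sigma_N^{1/p_i}$. Since $1+t\sum1/p_i=t/q$, the norm of the product is comparable to $\Sigma_N^{1/q}$. Hence $\Sigma_N^{1/t}\lesssim1$ uniformly in $N$. In both cases (5) gives (A3).

**Step 4: compactness.** Let $\Omega$ be bounded, and assume the strict conditions. In every Leibniz term we have $k_i<m_i$. Moreover, we can choose $q_i$ with $d/q_i>k_i-\sigma_i$ and $\sum1/q_i\le1/q$. For $q<\infty$ this is possible because (7) is strict. For $q=\infty$ we take all $q_i=\infty$, using $\sigma_i>k$. By Rellich's theorem, the multiplication in (6) is compact.

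Given bounded sequences of factors, choose by diagonalization a subsequence along which $\prod_iE_{\nu l}u_i$ converges in $W^k_q$ for every $(\nu,l)$. As in (8), the cells with $\nu>N$ contribute at most a constant times $\|(r_\nu^\delta)_{\nu>N}\|_{\ell_t}$, and this tends to zero. By Lemma 1(ii), the products form a Cauchy sequence.

Conversely, compactness implies (A1)–(A3). Suppose one of the inequalities is an equality. Use the corresponding normalized test:

* $v_i=N^{-k}\phi\cos(Ny_1)$ with $N\to\infty$, if $m_i=k$;
* $v_i=\varepsilon^{\sigma_i}\phi(\cdot/\varepsilon)$ for $i\in I$ with $\varepsilon\to0$, if $\sum_I\sigma_i=\tau$;
* $u_i=r_\nu^{\alpha_i}S_{x_\nu}\phi$ with $\nu\to\infty$, if $t=\infty$ and $\delta=0$.

In the first two cases, transfer the functions to $\Omega$ by a fixed $S_x$. The factors are bounded and the norms of the products are bounded below. But the products tend to zero, as distributions in the first case and almost everywhere in the other two. So no subsequence converges in norm. ∎

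## 4. Local estimates for superposition

The integration by parts in the next lemma is Bourdaud's device [Bo1, Bo2]. We carry it out on lines, which also justifies the chain rule for nonsmooth $H$ and for $q=1$.

**Lemma 2.** Let $k\ge2$, $1\le q<\infty$, $H\in W^k_{q,\mathrm{loc}}(\mathbb R)$ and $H(0)=0$. Suppose that $|H^{(k)}|^q\le A+\Psi'$ almost everywhere, where $A\ge0$ is constant and $\Psi$ is locally absolutely continuous. For $v\in X^k_1$ put
$$J(v)=\int_B\Big(A|\nabla v|^{kq}+|\Psi(v)|\,|\nabla v|^{kq-2}|\nabla^2v|+\sum_{j=1}^{k-1}\ \sum_{\substack{k_1+\dots+k_j=k\\k_i\ge1}}|H^{(j)}(v)|^q\prod_{i=1}^j|\nabla^{k_i}v|^q\Big).$$
If $J(v)<\infty$, then $H(v)\in X^k_q$ and $\|H(v)\|_{k,q}^q\le c(d,k,q)\,J(v)$.

*Proof.* First let $w\in W^k_1(\mathbb R)$ have compact support. Both $w$ and $H$ are $C^{k-1}$. Let $O=\{w'\ne0\}$, a bounded open set. On each component of $O$, the function $w$ is a $C^1$ diffeomorphism onto its image, and
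$$\Psi'(w)|w'|^{kq}=(\Psi(w))'\,|w'|^{kq-2}w'.$$
Integrate by parts on compact subintervals and exhaust the component. The boundary terms tend to zero because $w'$ vanishes at its endpoints. Summing over the components gives
$$\int_O|H^{(k)}(w)|^q|w'|^{kq}\le A\int|w'|^{kq}+(kq-1)\int|\Psi(w)|\,|w'|^{kq-2}|w''|<\infty.\tag{9}$$

By the classical chain rule, $(H\circ w)^{(k-1)}$ is the sum of $f=H^{(k-1)}(w)(w')^{k-1}$ and a polynomial in $w',\dots,w^{(k-1)}$ and $H^{(j)}(w)$, $j\le k-2$. That polynomial is absolutely continuous.

The function $f$ is continuous, vanishes outside $O$, and is locally absolutely continuous in $O$. By (9), $f'\in L_1(O)$. Thus the restriction of $f$ to each component of $O$, extended by zero, belongs to $W^1_1(\mathbb R)$. The sum of these restrictions converges to $f$ in $W^1_1(\mathbb R)$. It follows that $H\circ w\in W^k_1(\mathbb R)$ and
$$|(H\circ w)^{(k)}|\lesssim\mathbf 1_O|H^{(k)}(w)|\,|w'|^k+\sum_{j=1}^{k-1}\ \sum_{\substack{k_1+\dots+k_j=k\\k_i\ge1}}|H^{(j)}(w)|\prod_{i=1}^j|w^{(k_i)}|.\tag{10}$$

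Now fix a unit vector $\xi$. Apply (9), (10) and the one-dimensional Friedrichs inequality to $v$ on almost every line parallel to $\xi$. By Fubini's theorem, $H(v)$ and its distributional derivative $\partial_\xi^kH(v)$ lie in $L_q$, with norms $\lesssim J(v)^{1/q}$.

By polarization, each $\partial^\gamma$ with $|\gamma|=k$ is a finite linear combination of operators $\partial_\xi^k$. Friedrichs' inequality, applied to mollifications of $H(v)$ and their differences, supplies the intermediate derivatives. ∎

**Proposition 3.** Let $m\ge k\ge2$, $1\le p,q<\infty$ and $\sigma\ge\tau$. Let $H\in W^k_{q,\mathrm{loc}}(\mathbb R)$, with $H(0)=0$, satisfy the applicable condition (B1), (B2) or (B3) with constant $C$. Then $H(v)\in X^k_q$ for every $v\in X^m_p$. Moreover,
$$\|H(v)\|_{k,q}\le C'\|v\|_{m,p}\qquad\text{whenever }\|v\|_{m,p}\le1/C',$$
where $C'$ depends only on $C$ and the parameters.

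*Proof.* Put $R=\|v\|_{m,p}$. Unless stated otherwise, we use Lemma 2 with $A=0$ and $\Psi(s)=\int_0^s|H^{(k)}|^q$.

Each term of $J(v)$ has the form $\int_B\omega(v)P$, where
$$P=\prod_{j=1}^k|\nabla^jv|^{e_j},\qquad e_j\ge0,\qquad\sum_{j=1}^kje_j=kq.$$
Put $e=\sum_{j=1}^ke_j$. The possible pairs $(\omega,e)$ are
$$(A,\ kq),\qquad(|\Psi|,\ kq-1),\qquad(|H^{(j)}|^q,\ jq)\quad(1\le j<k).$$
In every case $e\ge q$. It therefore suffices to show that each term is finite, and is $\lesssim R^e$ for small $R$, with constants depending only on $C$ and the parameters.

If $\sigma\ge0$, then $\sigma\ge j\tau/k$ for $1\le j\le k$, that is, $j-\sigma\le dj/(kq)$. Sobolev's inequality gives $\|\nabla^jv\|_{kq/j}\lesssim R$. Hölder's inequality then gives
$$\int_BP\lesssim R^e\qquad(\sigma\ge0).\tag{11}$$

*Case (B1).* Here $\|v\|_\infty\lesssim R$. Every $\omega$ is locally bounded. On $(-1/C,1/C)$ it is bounded in terms of $C$, by the one-dimensional Sobolev inequality. Both assertions follow from (11).

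*Case (B2), $\tau=0$.* The functions $H^{(j)}$, $1\le j<k$, are bounded in terms of $C$. Put $g=|H^{(k)}|^q$, and let $\bar g$ equal $\int_i^{i+1}g$ on $[i,i+1)$ for each $i\in\mathbb Z$. In this case use
$$A=\sup\bar g,\qquad\Psi(s)=\int_0^s(g-\bar g).$$
Then $g\le A+\Psi'$. Since $\Psi$ vanishes at the integers, $|\Psi|\le A\lesssim C^q$. All the functions $\omega$ are bounded, and (11) applies.

*Case (B2), $\tau<0$.* Now $kq<d$ and $\|\nabla^jv\|_{d/j}\lesssim R$ for $1\le j\le k$. Hence $\|P\|_{d/(kq)}\lesssim R^e$. Condition (B2) gives $\omega(s)\le C_1\exp(C_1|s|^{p'})$. By Hölder's inequality,
$$\int_B\omega(v)P\lesssim R^e\Big(\int_B\exp(C_2|v|^{p'})\Big)^{1-kq/d}.$$
Trudinger's inequality bounds the last integral uniformly for small $R$. The integral is also finite for every $v\in X^m_p$, because $v$ is the sum of a function in $C_c^\infty(B)$ and a function of arbitrarily small norm.

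*Case (B3).* Put $e_0=q\tau/\sigma-e$. By rescaling and the Sobolev inequality on $(-1,1)$, for $|s|\le\lambda$ and $j<k$ we have
$$|H^{(j)}(s)|^q\lesssim\lambda^{-jq}N_H(\lambda)^q,\qquad|\Psi(s)|\lesssim\lambda^{1-kq}N_H(\lambda)^q.$$
Thus $\omega(s)\lesssim\lambda^{e_0}$ for every $\lambda\ge\max(1,|s|)$.

If $e_0<0$, letting $\lambda\to\infty$ shows that $\omega\equiv0$, and the term vanishes.

If $e_0\ge0$, then $\omega(s)\lesssim(1+|s|)^{e_0}$. Sobolev's inequality gives $\|\nabla^jv\|_{d/(j-\sigma)}\lesssim R$ for $0\le j\le k$. These exponents fit Hölder's inequality exactly, because
$$\sum_{j=0}^ke_j(j-\sigma)=kq-\sigma(e_0+e)=q(k-\tau)=d.$$
Hence $\int_B\omega(v)P\lesssim(1+R)^{e_0}R^e$. ∎

## 5. Proofs of Theorem B and Corollary C

### Sufficiency in Theorem B

The inequalities $\sigma\ge\tau$ and $p\le q$ imply $m\ge k$. So Proposition 3 applies to all $G_r$ with one constant $C'$.

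Let $u\in\mathcal K^m_{a,p}$. Applying the proposition to one $G_r$ and to rescaled cutoffs of $u$ gives $G(u)\in W^k_{q,\mathrm{loc}}(\Omega)$.

Put $v_{\nu l}=r_\nu^{-\alpha}E_{\nu l}u$. By Lemma 1(i), the sequence $(\|v_{\nu l}\|_{m,p})$ lies in $\ell_p\subset\ell_q$. Since $p<\infty$, all but finitely many of its terms are at most $1/C'$. The numbers
$$r_\nu^{-\beta}\|G(E_{\nu l}u)\|_{k,q}=\|G_{r_\nu}(v_{\nu l})\|_{k,q}$$
are therefore all finite, and all but finitely many are at most $C'\|v_{\nu l}\|_{m,p}$. Lemma 1(ii) gives $G(u)\in\mathcal K^k_{b,q}$.

### Necessity in Theorem B

Assume that $G$ maps $\mathcal K^m_{a,p}$ into $\mathcal K^k_{b,q}$. Using one $S_x$, we see that it maps $X^m_p$ into $X^k_q$. Step 2 and the test functions below follow the unweighted theory [Da, Bo2].

**Step 1: regularity.** Testing with $\lambda\phi$ for all $\lambda>0$ shows that $G$ agrees almost everywhere with some $\widetilde G\in W^k_{q,\mathrm{loc}}(\mathbb R)$. Given $s$, take $v\in X^m_p$ equal to $s+(y_1)_+^{m+1}$ near the origin. There,
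$$G(v)-\widetilde G(v)=(G(s)-\widetilde G(s))\,\mathbf 1_{\{y_1<0\}}\quad\text{almost everywhere}.$$
The left side is weakly differentiable, so $G(s)=\widetilde G(s)$. Thus $G\in W^k_{q,\mathrm{loc}}(\mathbb R)\subset C^1(\mathbb R)$.

**Step 2: boundedness near zero.** Let $F(0)=0$, and suppose $F$ maps $X^m_p$ into $X^k_q$. We claim that $\|F(v)\|_{k,q}$ is bounded on a neighbourhood of $0$ in $X^m_p$.

Suppose not. Choose disjoint balls $B_j\subset B(0,1/2)$. A fixed dilation and translation changes the norms by bounded factors. So for each $j$ there is $v_j$, compactly supported in $B_j$, with $\|v_j\|_{m,p}\le2^{-j}$ and $\|F(v_j)\|_{k,q}\ge j$. Then $v=\sum v_j\in X^m_p$ and $F(v)\notin W^k_q$, a contradiction.

For such $F$, formula (1) and restriction to the cube on which $\phi$ is linear also give
$$\|F(\lambda\phi(\cdot/\varepsilon))\|_{k,q}\gtrsim\varepsilon^{-\tau}N_F(\lambda),\qquad\lambda>0,\quad0<\varepsilon\le1.\tag{12}$$
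The constant does not depend on $F$.

**Step 3: $\sigma\ge\tau$.** Choose $s_0$ with $G'(s_0)\ne0$, and put $F=G(s_0+\cdot)-G(s_0)$. If $\zeta\in C_c^\infty(B)$ equals $1$ on the support of $v$, then $F(v)=G(s_0\zeta+v)-G(s_0\zeta)$. So Step 2 applies to $F$.

Take $\lambda=c\varepsilon^\sigma$ with $c$ small and fixed. By (1), Step 2 and (12),
$$1\gtrsim\varepsilon^{-\tau}N_F(\lambda)\gtrsim\varepsilon^{-\tau}\lambda|F'(0)|=c\,|G'(s_0)|\,\varepsilon^{\sigma-\tau}.$$
The second inequality uses $k\ge2$. Letting $\varepsilon\to0$ gives $\sigma\ge\tau$.

**Step 4: uniformity in $r$.** We claim that there is $C_0$ such that
$$\|G_r(v)\|_{k,q}\le C_0\qquad\text{for }r\in\rho(\Omega),\ v\in X^m_p,\ \|v\|_{m,p}\le1/C_0.\tag{13}$$
Otherwise there are points $y_j\in\Omega$, with $\varrho_j=\rho(y_j)$, and functions $v_j\in X^m_p$ such that $\|v_j\|_{m,p}\le2^{-j}$ and $\|G_{\varrho_j}(v_j)\|_{k,q}\ge j$.

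If $\inf\varrho_j>0$, then $\varrho_j^\alpha v_j\to0$ while $\|G(\varrho_j^\alpha v_j)\|_{k,q}\to\infty$. This contradicts Step 2.

Otherwise, pass to a subsequence with $\varrho_{j+1}<\varrho_j/4$. The supports of the $S_{y_j}v_j$ are then disjoint and locally finite in $\Omega$. By (2),
$$u=\sum_j\varrho_j^\alpha S_{y_j}v_j\in\mathcal K^m_{a,p},\qquad G(u)=\sum_j\varrho_j^\beta S_{y_j}\big(G_{\varrho_j}(v_j)\big)\notin\mathcal K^k_{b,q}.$$
This contradiction proves (13).

**Step 5: conditions (B1)–(B3).** Let $H=G_r$. All constants below are independent of $r$. By (1), we can fix $\lambda_0\in(0,1]$ such that
$$\|\lambda_0\varepsilon^\sigma\phi(\cdot/\varepsilon)\|_{m,p}\le\frac1{2C_0}\qquad(0<\varepsilon\le1).$$
Then (12) and (13) give
$$N_H(\lambda_0\varepsilon^\sigma)\lesssim\varepsilon^\tau\qquad(0<\varepsilon\le1).\tag{14}$$
Taking $\varepsilon=1$ proves (B1). If $\sigma<0$, taking $\varepsilon=(\lambda/\lambda_0)^{1/\sigma}$ proves (B3).

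Finally let $\sigma=0$ and $p>1$, so that $\tau\le0$. Given $s\in\mathbb R$, define $\varepsilon$ by $\log(1/\varepsilon)=C_1(1+|s|^{p'})$. By (3), a large fixed $C_1$ ensures $\|s\psi_\varepsilon\|_{m,p}\le1/(2C_0)$. With $F=H(s+\cdot)-H(s)$ we have
$$F(\lambda_0\phi(\cdot/\varepsilon))=H\big(s\psi_\varepsilon+\lambda_0\phi(\cdot/\varepsilon)\big)-H(s\psi_\varepsilon).$$
By (13), the right side has norm at most $2C_0$. By (12),
$$\|H'\|_{W^{k-1}_q(s-\lambda_0,\,s+\lambda_0)}\lesssim N_F(\lambda_0)\lesssim\varepsilon^\tau=\exp\big(C_1|\tau|(1+|s|^{p'})\big).$$
Covering an interval of length $2$ by boundedly many intervals of length $2\lambda_0$ gives (B2). ∎

### Proof of Corollary C

Here $k=m$, $q=p$, $\tau=\sigma$ and $G_r(s)=G(\mu s)/\mu$, where $\mu=r^\alpha$. For every interval $I$,
$$G_r^{(j)}(s)=\mu^{j-1}G^{(j)}(\mu s),\qquad\|G_r^{(m)}\|_{L_p(I)}=\mu^{m-1-1/p}\|G^{(m)}\|_{L_p(\mu I)}.\tag{15}$$

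In the first two rows of the table, $\mu\le1$ and $m-1-1/p\ge0$. By (15) and the one-dimensional Sobolev inequality, the stated conditions imply (B1) and (B2), respectively, uniformly in $r$. Their necessity follows by fixing one $r$.

Now let $\min(a,m)<d/p$, and suppose that $G$ maps the space into itself. Formula (14) says that
$$N_G(\lambda)\lesssim\lambda\qquad\text{for }\lambda=\lambda_0r^\alpha\varepsilon^\sigma.$$
Since $\alpha<0$ or $\sigma<0$, these values of $\lambda$ are unbounded. For each of them,
$$\sup_{|s|\le\lambda}|G'(s)|+\lambda^{m-1-1/p}\|G^{(m)}\|_{L_p(-\lambda,\lambda)}\lesssim1.$$

If $(m,p)\ne(2,1)$, the exponent $m-1-1/p$ is positive, so $G^{(m)}=0$. Then $G$ is a polynomial with bounded derivative and $G(0)=0$, hence linear. Linear functions clearly map the space into itself.

If $(m,p)=(2,1)$, we obtain $G''\in L_1(\mathbb R)$. Conversely, if $G''\in L_1(\mathbb R)$, then (15) shows that $\|G_r'\|_\infty$ and $\|G_r''\|_1$ are finite and independent of $r$. This gives both (B1) and $N_{G_r}(\lambda)\lesssim\lambda$, which is (B3). ∎
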